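# A short proof that the irrationality exponent of ζ(2) is less than 5

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $\mu(\zeta(2))<5$. This contains Niedbala Giraudin's bound $\mu(\zeta(2))<5.0193784$. The proof uses one rational function and estimates its partial fractions term by term. It needs no hypergeometric identity, permutation group, recurrence or computer certificate.

## 1. Introduction

The irrationality exponent $\mu(\xi)$ of an irrational real number $\xi$ is the supremum of those $\mu$ for which $|\xi-P/Q|<Q^{-\mu}$ has infinitely many rational solutions. Since Apéry's work [1], the upper bound for $\mu(\zeta(2))=\mu(\pi^2)$ has been lowered several times. The latest steps are as follows.

| Bound | Source |
|---|---|
| 5.441243 | Rhin and Viola, 1996 [7] |
| 5.095412 | Zudilin, 2014 [8] |
| 5.0495243 | Kleid, September 2026 [3] |
| 5.0193784 | Niedbala Giraudin, October 2026 [5] |
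| 4.62675 | Leibtag, Barkan, Kalisch, Weinbaum, Shalyt and Kaminer, October 2026 [4] |

The recent theorem $\mu(\pi)=2$ [6] does not give a bound for $\mu(\pi^2)$. The elementary inequality $\mu(\pi)\le2\mu(\pi^2)$ goes in the other direction.

**Theorem.** $\mu(\zeta(2))<5$.

This implies the main theorem of [5], which states that $\mu(\zeta(2))\le5.019378377\ldots$. It is weaker than the bound of [4]. What is new is the proof.

The proof in [5] uses both of Zudilin's hypergeometric constructions, with parameters up to 292. It applies a permutation group to the first. It then shows that the two constructions coincide, using Whipple's transformation and a separate arithmetic and analytic comparison. Its constants are certified by computer. The proof in [4] goes through conservative matrix fields, a dual pairing of difference systems, and a closed form for the resulting approximants.

Here we use a single series. The only outside results needed are the irrationality of $\pi^2$, the prime number theorem, Stirling's formula and the residue theorem. All the finite calculations are displayed and can be checked with a pocket calculator.

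The idea of summing a rational function with alternating signs over $\frac12\mathbb Z$ is taken from Zudilin's second construction [8]. The method of counting prime factors with integer parts is also used there. In that construction the half-integer zeros come from a product $\prod_j(2t+j)$, so they are tied to a block of integer zeros on the same interval. Our change is to place the half-integer zeros independently. With the placement below, the term-by-term estimate of the denominators is already strong enough.

## 2. The linear forms

Throughout, $n$ is a positive multiple of 10, $p$ is a prime, and $v_p$ is the $p$-adic valuation. Put

$$
R(t)=\frac{\displaystyle\prod_{2n<j\le13n}(t-j)\ \prod_{5n<j\le10n}(t-j)\ \prod_{0<j\le8n}\bigl(t-j+\tfrac12\bigr)}
{\displaystyle\prod_{-n\le j\le13n}(t+j)\ \prod_{0\le j\le10n}(t+j)}. \tag{1}
$$

The numerator has degree $24n$ and the denominator has degree $24n+2$. The poles are the points $t=-k$ with $-n\le k\le13n$. The order $m_k$ of the pole at $-k$ is 2 for $0\le k\le10n$, and 1 otherwise. Thus

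$$
R(t)=\sum_{k=-n}^{13n}\left(\frac{A_k}{(t+k)^2}+\frac{B_k}{t+k}\right),\qquad \sum_kB_k=0, \tag{2}
$$

where $A_k,B_k\in\mathbb Q$, and $A_k=0$ if $m_k=1$. Define

$$
r_n=\sum_{\nu\ge1}R\bigl(\nu-\tfrac12\bigr)-\sum_{\nu>2n}R(\nu).
$$

Substitute (2) and use $\sum_{j\ge1}(j-\frac12)^{-2}=3\zeta(2)$. The divergent harmonic sums cancel because $\sum_k B_k=0$. We obtain $r_n=a_n\zeta(2)-b_n$, where

$$
a_n=2\sum_kA_k,\qquad b_n=\sum_k\bigl(A_kS_2(k)+B_kS_1(k)\bigr), \tag{3}
$$

$$
S_i(k)=\sum_{j=1}^{|k|}\bigl(j-\tfrac12\bigr)^{-i}-\sum_{j=1}^{k+2n}j^{-i}.
$$

**Proposition.**

(a) There are positive integers $d_n$ such that $d_na_n,\ d_nb_n\in\mathbb Z$, and $\lim\frac1n\log d_n$ exists and is less than $27.545$.

(b) We have $a_n>0$, and $\lim\frac1n\log a_n$ exists and lies between $41$ and $41.5$.

(c) We have $|r_n|<e^{-44.81n}$ for all large $n$.

The three parts are proved in Sections 3, 4 and 5. The theorem follows from them by a standard argument (compare [2]).

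*Proof of the Theorem.* Write $\xi=\zeta(2)$, $U_n=d_na_n$ and $V_n=d_nb_n$. For large $n$,

$$
U_n=e^{(\sigma+o(1))n},\qquad |U_n\xi-V_n|\le e^{-\tau n},\qquad\text{with }\ 0<\sigma<69.045,\quad \tau=17.265 .
$$

Let $P$ and $Q>0$ be integers with $\theta=|Q\xi-P|$ small. Since $\xi$ is irrational, $\theta\ne0$. Take the largest $n$ with $U_n\theta\le\frac12$. Then $n\to\infty$ as $\theta\to0$. Since $U_{n+10}\theta>\frac12$, we have $U_n\theta=e^{o(n)}$, so $\log(1/\theta)=(\sigma+o(1))n$.

The number $Q(U_n\xi-V_n)$ differs by an integer from $U_n(Q\xi-P)$, which has modulus at most $\frac12$. Therefore

$$
Qe^{-\tau n}\ge Q\,|U_n\xi-V_n|\ge U_n\theta=e^{o(n)},
$$

and so $\log Q\ge(\tau+o(1))n$. Hence $\theta\ge Q^{-\sigma/\tau-o(1)}$, which gives $\mu(\xi)\le1+\sigma/\tau$. Finally, $\sigma<69.06=4\tau$. ∎

## 3. The denominators: proof of (a)

### Counting multiples of a prime

Evaluate the linear factors of (1) at $t=-k$. For an odd prime $p$, count the numerator factors divisible by $p$, and subtract the number of denominator factors divisible by $p$. The $m_k$ vanishing factors are included in the count. The result is $Z(n/p,k/p)$, where

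$$
\begin{aligned}
Z(x,y)={}&\lfloor13x+y\rfloor+\lfloor10x+y\rfloor+\lfloor8x+y+\tfrac12\rfloor-\lfloor13x-y\rfloor-\lfloor10x-y\rfloor-2\\
&-\lfloor2y\rfloor-\lfloor y+x\rfloor-\lfloor y+2x\rfloor-\lfloor y+5x\rfloor .
\end{aligned}
$$

Indeed, with $x=n/p$ and $y=k/p$, the three products in the numerator contribute

$$
\lfloor13x+y\rfloor-\lfloor y+2x\rfloor,\qquad \lfloor10x+y\rfloor-\lfloor y+5x\rfloor,\qquad \lfloor8x+y+\tfrac12\rfloor-\lfloor y+\tfrac12\rfloor .
$$

The two products in the denominator contribute $\lfloor13x-y\rfloor+\lfloor y+x\rfloor+1$ and $\lfloor10x-y\rfloor+\lfloor y\rfloor+1$. We have also used $\lfloor y\rfloor+\lfloor y+\frac12\rfloor=\lfloor2y\rfloor$.

Let $\mathcal E$ be the union of the six intervals

$$
\left(\tfrac27,\tfrac4{11}\right),\quad\left(\tfrac7{15},\tfrac12\right),\quad\left(\tfrac23,\tfrac8{11}\right),\quad\left(\tfrac{11}{15},\tfrac34\right),\quad\left(\tfrac{13}{15},\tfrac78\right),\quad\left(\tfrac{17}{18},\tfrac{17}{16}\right) \tag{4}
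$$

and of their translates by $1,2,3,\dots$.

**Lemma.** Let $x>\frac1{16}$ be a rational number whose denominator exceeds 18. Then $Z(x,y)\ge-2$ for all real $y$. If $x\notin\mathcal E$, then $Z(x,y)\ge-1$ for all real $y$.

*Proof.* The function $Z$ has period 1 in each variable. The first line of its definition is nondecreasing in $y$. The second line is right-continuous in $y$, and jumps only at $y\equiv0,\frac12,-x,-2x,-5x\pmod1$. So the minimum over $y$ is attained at one of these five points.

Write $[c]=\lfloor cx\rfloor$. For $1\le c\le18$ we have $\lfloor-cx\rfloor=-1-[c]$ and $\lfloor cx+\frac12\rfloor=[2c]-[c]$. The five values are therefore

$$
\begin{aligned}
z_1=Z(x,0)&=-2+[16]-[8]-[5]-[2]-[1],\\
z_2=Z(x,\tfrac12)&=[8]+[5]+[1]-[10]-[4],\\
z_3=Z(x,-x)&=-1+[12]+[9]+[2]-[11]-[7]-[4]-[1],\\
z_4=Z(x,-2x)&=[11]+[8]+[4]+[1]-[15]-[6]-[3],\\
z_5=Z(x,-5x)&=1+[10]+[8]+[6]+[5]+[4]-[18]-[15].
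\end{aligned}
$$

Each satisfies $z_i(1-x)=-1-z_i(x)$. Their successive values on $0<x<\frac12$ are listed below, with the jump points in parentheses.

$$
\begin{aligned}
z_1:\quad&{-2}\ (\tfrac1{16})\ {-1}\ (\tfrac3{16})\ 0\ (\tfrac15)\ {-1}\ (\tfrac5{16})\ 0\ (\tfrac25)\ {-1}\ (\tfrac7{16})\ 0\\[4pt]
z_2:\quad&0\ (\tfrac1{10})\ {-1}\ (\tfrac18)\ 0\ (\tfrac3{10})\ {-1}\ (\tfrac38)\ 0\\[4pt]
z_3:\quad&{-1}\ (\tfrac1{12})\ 0\ (\tfrac1{11})\ {-1}\ (\tfrac19)\ 0\ (\tfrac17)\ {-1}\ (\tfrac16)\ 0\ (\tfrac2{11})\ {-1}\ (\tfrac29)\ 0\ (\tfrac3{11})\ {-1}\\
&(\tfrac27)\ {-2}\ (\tfrac13)\ 0\ (\tfrac4{11})\ {-1}\ (\tfrac5{12})\ 0\ (\tfrac37)\ {-1}\ (\tfrac49)\ 0\ (\tfrac5{11})\ {-1}\\[4pt]
z_4:\quad&0\ (\tfrac1{15})\ {-1}\ (\tfrac1{11})\ 0\ (\tfrac18)\ 1\ (\tfrac2{15})\ 0\ (\tfrac16)\ {-1}\ (\tfrac2{11})\ 0\ (\tfrac15)\ {-1}\ (\tfrac14)\ 1\\
&(\tfrac4{15})\ 0\ (\tfrac3{11})\ 1\ (\tfrac13)\ {-2}\ (\tfrac4{11})\ {-1}\ (\tfrac38)\ 0\ (\tfrac25)\ {-1}\ (\tfrac5{11})\ 0\ (\tfrac7{15})\ {-1}\\[4pt]
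z_5:\quad&1\ (\tfrac1{18})\ 0\ (\tfrac1{15})\ {-1}\ (\tfrac1{10})\ 0\ (\tfrac19)\ {-1}\ (\tfrac18)\ 0\ (\tfrac2{15})\ {-1}\ (\tfrac15)\ 0\ (\tfrac29)\ {-1}\ (\tfrac14)\ 1\\
&(\tfrac4{15})\ 0\ (\tfrac5{18})\ {-1}\ (\tfrac3{10})\ 0\ (\tfrac13)\ {-1}\ (\tfrac38)\ 0\ (\tfrac7{18})\ {-1}\ (\tfrac25)\ 0\ (\tfrac49)\ {-1}\ (\tfrac7{15})\ {-2}
\end{aligned}
$$

All values lie between $-2$ and $1$. The value $-2$ occurs only on $(0,\frac1{16})$, $(\frac27,\frac4{11})$ and $(\frac7{15},\frac12)$. The value $1$ occurs only on $(0,\frac1{18})$, $(\frac18,\frac2{15})$, $(\frac14,\frac4{15})$ and $(\frac3{11},\frac13)$. The reflection $x\mapsto1-x$ exchanges the values $1$ and $-2$. Together with periodicity, this proves the lemma. ∎

### Valuations of $a_n$ and $b_n$

Let $w$ run over the nonzero values at $t=-k$ of the linear factors in (1). Each $w$ is an integer or half an integer, and its numerator is at most $42n$ in modulus. Put $C_k=\prod w^{\pm1}$, with exponent $+1$ for the numerator factors and $-1$ for the denominator factors. By logarithmic differentiation,

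$$
(A_k,B_k)=\begin{cases}(0,\ C_k)&\text{if }m_k=1,\\[2pt] \bigl(C_k,\ C_k\sum\pm w^{-1}\bigr)&\text{if }m_k=2.\end{cases} \tag{5}
$$

We distinguish three kinds of primes.

**(i) Primes $p>15n$.** The nonzero denominator factors have modulus at most $14n$, so they are $p$-adic units. Hence $A_k$ and $B_k$ are $p$-integral. If $k<p/2$, then so are $S_1(k)$ and $S_2(k)$.

If $k>p/2$, then $v_p(S_i(k))\ge-i$. In this case the integer $j=p-k$ satisfies $2n<j<13n$. If $m_k=2$, it also satisfies $5n<j<10n$. So the numerator of $R$ contains $m_k$ copies of the factor $t-j=(t+k)-p$. Consequently

$$
(t+k)^2R(t)=(t+k)^{2-m_k}\,\bigl((t+k)-p\bigr)^{m_k}\,W(t),
$$

where $W$ has $p$-integral Taylor coefficients at $-k$. This gives $v_p(A_k)\ge2$ and $v_p(B_k)\ge1$. By (3), $a_n$ and $b_n$ are $p$-integral.

**(ii) Primes $\sqrt{42n}<p\le15n$ not dividing $n$.** No $w$ is divisible by $p^2$, so $v_p(C_k)=Z+m_k$, where $Z=Z(n/p,k/p)$. By (5),

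$$
v_p(A_k)\ge Z+2,\qquad v_p(B_k)\ge Z+1 .
$$

Also $v_p(S_i(k))\ge-i$. Hence every term in (3) has valuation at least $Z$. The lemma applies to $x=n/p$, since $p>18$ and $x\ge\frac1{15}$. So $v_p(a_n)$ and $v_p(b_n)$ are at least $-2$ if $n/p\in\mathcal E$, and at least $-1$ otherwise.

**(iii) The remaining primes.** There are $O(\sqrt n)$ of them. Put $L=\log(42n)/\log p$. Among $N$ consecutive integers, $N/p^i+O(1)$ are divisible by $p^i$. For odd $p$, the same is true of $N$ consecutive odd integers.

Sum these counts over the powers $p^i\le42n$. For odd $p$ the main terms from the numerator and denominator of (1) cancel, so $v_p(C_k)=O(L)$. For $p=2$ the half-integer factors contribute $-8n$, and the other factors contribute $16n-24n+O(L)$. So $v_2(C_k)=-16n+O(L)$.

The sums $S_i(k)$ and $\sum\pm w^{-1}$ have valuation at least $-2L$. Thus the primes of this kind are cleared from the denominators of $a_n$ and $b_n$ by a factor $2^{16n}d_n'$, where $d_n'$ is a positive integer with $\log d_n'=O(\sqrt n\log n)$.

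### The total

We may therefore take

$$
d_n=2^{16n}\,d_n'\prod_{p\le15n}p\prod_{n/p\in\mathcal E}p .
$$

Apply the prime number theorem on each interval of $\mathcal E$. The primes with $n/p>K$ contribute only $O(n/K)$ to the logarithm of the last product. Hence

$$
\lim\frac{\log d_n}{n}=16\log2+15+\int_{\mathcal E}\frac{dx}{x^2}.
$$

Since $\sum_{j\ge1}(x+j)^{-2}<(x+\frac12)^{-1}$, an interval $(u,v)$ of (4), together with its translates, contributes at most $\frac1u-\frac1v+\log\frac{2v+1}{2u+1}$ to the integral. So the integral is at most

$$
\begin{aligned}
&\left(\frac34+\frac17+\frac18+\frac1{33}+\frac1{91}+\frac2{17}\right)
+\log\left(\frac{133}{121}\cdot\frac{30}{29}\cdot\frac{81}{77}\cdot\frac{75}{74}\cdot\frac{165}{164}\cdot\frac{225}{208}\right)\\
&\qquad<1.1769+0.2773=1.4542 .
\end{aligned}
$$

As $16\log2<11.0904$, the limit is less than $27.545$. This proves (a).

## 4. The size of $a_n$: proof of (b)

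Recall that $n$ is even. For $0\le k\le10n$, formula (1) gives

$$
A_k=\frac{(k+13n)!}{(k+2n)!}\cdot\frac{(k+10n)!}{(k+5n)!}\cdot\frac{\Gamma(k+8n+\frac12)}{\Gamma(k+\frac12)}\cdot\frac1{(k+n)!\,(13n-k)!\,k!\,(10n-k)!}>0 .
$$

Put $\phi(s)=s\log s$, with $\phi(0)=0$. By Stirling's formula, $\log A_k=nf(k/n)+O(\log n)$ uniformly in $k$, where

$$
\begin{aligned}
f(s)={}&\phi(s+13)+\phi(s+10)+\phi(s+8)\\
&-\phi(s+5)-\phi(s+2)-\phi(s+1)-2\phi(s)-\phi(13-s)-\phi(10-s).
\end{aligned}
$$

All the terms $A_k$ are positive, so $\lim\frac1n\log a_n=\max_{[0,10]}f$. The derivative

$$
f'(s)=\log\left(\frac{s+13}{s+2}\cdot\frac{s+10}{s+5}\cdot\frac{s+8}{s}\cdot\frac{13-s}{s+1}\cdot\frac{10-s}{s}\right)
$$

is decreasing on $(0,10)$, because each of the five fractions is positive and decreasing. We have

$$
f'(7)>0,\qquad f'(7.8)=-0.0035\ldots,\qquad f(7.8)=41.494\ldots .
$$

So the maximum is attained in $(7,7.8)$. By concavity it lies between $f(7.8)$ and $41.495+0.8\cdot0.004<41.5$. This proves (b).

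## 5. The size of $r_n$: proof of (c)

Put $\gamma=7.7n+\frac14$, so that $\gamma\in\mathbb Z+\frac14$. The terms of $r_n$ with argument less than $\gamma$ vanish, by (1). The function $2\pi R(t)/\sin2\pi t$ has residue $(-1)^mR(m/2)$ at each point $m/2>\gamma$. Since $R(t)=O(t^{-2})$, closing the contour to the right gives

$$
r_n=\frac1{2\pi i}\int_{\gamma-i\infty}^{\gamma+i\infty}\frac{2\pi R(t)}{\sin2\pi t}\,dt .
$$

On this line $|\sin2\pi t|=\cosh(2\pi\operatorname{Im}t)$. Therefore

$$
|r_n|\le4n\int_0^\infty|R(\gamma+iny)|\,e^{-2\pi ny}\,dy. \tag{6}
$$

On the line, every factor in (1) has modulus at least $\frac14$. Also, $s\mapsto\log|t-s|$ is monotone on each side of $s=\gamma$. Comparing sums with integrals, we get, uniformly for $y\ge0$,

$$
\log|R(\gamma+iny)|-2\pi ny=nh(y)+O\bigl(\log(n+ny)\bigr),
$$

where

$$
h(y)=\left(\int_2^{13}+\int_5^{10}+\int_0^8-\int_{-13}^1-\int_{-10}^0\right)\log|7.7+iy-s|\,ds-2\pi y .
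$$

The terms in $n\log n$ have cancelled, because the positive and the negative intervals both have total length 24.

To evaluate $h$, use

$$
\int_0^c\log|s+iy|\,ds=\frac c2\log(c^2+y^2)-c+y\left(\frac\pi2-\arctan\frac yc\right).
$$

Let $\sum^{\pm}$ denote the sum over the distances $c$ from $7.7$ to the ten endpoints, with signs

$$
+\ \text{ for }c=0.3,\ 2.3,\ 2.7,\ 5.3,\ 5.7,\ 6.7,\ 7.7,\ 7.7;\qquad -\ \text{ for }c=17.7,\ 20.7 .
$$

Each of the two lists adds up to $38.4$. It follows that

$$
h(y)=\frac12\sum\nolimits^{\pm}c\log(c^2+y^2)+y\,h'(y),\qquad h'(y)=\pi-\sum\nolimits^{\pm}\arctan\frac yc .
$$

The entries of the first list are below 10 and those of the second are above 10. Hence

$$
h''(y)=-\sum\nolimits^{\pm}\frac{c}{c^2+y^2}<-\frac{38.4}{100+y^2}+\frac{38.4}{100+y^2}=0 .
$$

So $h$ lies below its tangent at $y=1.3$:

$$
h(y)\le\frac12\sum\nolimits^{\pm}c\log(c^2+1.69)+y\,h'(1.3)\qquad(y\ge0).
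$$

The required values, to four decimal places, are these.

| $c$ | weight in $\sum^\pm$ | $c\log(c^2+1.69)$ | $\arctan(1.3/c)$ |
|---|---|---|---|
| 0.3 | +1 | 0.1730 | 1.3440 |
| 2.3 | +1 | 4.4690 | 0.5145 |
| 2.7 | +1 | 5.9265 | 0.4487 |
| 5.3 | +1 | 17.9873 | 0.2405 |
| 5.7 | +1 | 20.1304 | 0.2242 |
| 6.7 | +1 | 25.7358 | 0.1916 |
| 7.7 | +2 | 31.6512 | 0.1673 |
| 17.7 | −1 | 101.8194 | 0.0733 |
| 20.7 | −1 | 125.5290 | 0.0627 |

The two weighted sums are $-89.624$ and $3.162$, each with error at most $0.001$. Thus $h(y)\le-44.811-0.01y$ for all $y\ge0$. By (6),

$$
|r_n|\le n^{O(1)}e^{-44.811n}\int_0^\infty(1+y)^{O(1)}e^{-0.01ny}\,dy<e^{-44.81n}
$$

for all large $n$. This proves (c), and completes the proof of the theorem. ∎
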